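\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}

\renewcommand{\d}{\partial}
\newcommand{\db}{\overline{\d}}
\newcommand{\ddbar}{\sqrt{-1}\d\overline{\d}}
\newcommand{\ub}{\underline{u}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title[A short proof of the a priori estimates]{A short proof of the a priori
estimates for fully non-linear equations on Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, in full generality, of Sz\'ekelyhidi's
$C^{2,\beta}$-estimate for concave elliptic equations on compact Hermitian
manifolds that admit a $\mathcal{C}$-subsolution. The second order estimate
becomes a single calculation with ordinary derivatives, with no division into
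cases. The gradient estimate follows from the maximum principle for an
exponential average of the rescaled solution, which takes the place of the
Liouville theorem.
\end{abstract}

\maketitle

\section{Introduction}
Consider a compact connected complex manifold $M$ of dimension $n$, carrying a
Hermitian metric $\alpha$, a real $(1,1)$-form $\chi$ and a function $h$. To an
unknown function $u$ we attach the form $g=\chi+\ddbar u$ and the endomorphism
$A=\alpha^{-1}g$, with eigenvalues $\lambda_1\geq\ldots\geq\lambda_n$. This note
is about the equation
\begin{equation}\label{eq:eqn}
  F(A)=f(\lambda)=h,\qquad \lambda=(\lambda_1,\ldots,\lambda_n)\in\Gamma,
\end{equation}
whose Euclidean counterpart goes back to
Caffarelli-Nirenberg-Spruck~\cite{CNS}. The data and the solution are taken to
be smooth.

The domain $\Gamma\neq\mathbf{R}^n$ of $f$ is an open convex cone with vertex
$0$, which is invariant under permutations and contains the open positive orthant
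$\Gamma_n$. The function $f$ is smooth and symmetric, and satisfies the structure
conditions of Sz\'ekelyhidi~\cite{Sz}:
\begin{itemize}
\item[(i)] $f$ is concave, and its partial derivatives $f_i$ are positive,
\item[(ii)] $\sup_{\d\Gamma}f<\inf_M h$, where the value of $f$ at a point of
  $\d\Gamma$ means its upper limit there,
\item[(iii)] $f(t\nu)\to\sup_\Gamma f$ as $t\to\infty$, for every $\nu\in\Gamma$.
\end{itemize}

\begin{defn}[\cite{Sz}]\label{defn:subsol}
Given a smooth function $\ub$, let $\mu=(\mu_1,\ldots,\mu_n)$ be the eigenvalues
of $B=\alpha^{-1}(\chi+\ddbar\ub)$ in decreasing order. Then $\ub$ is called a
$\mathcal{C}$-subsolution of \eqref{eq:eqn} if, for every $x\in M$, the level set
$\{f=h(x)\}$ meets $\mu(x)+\Gamma_n$ in a bounded set.
\end{defn}

It is not required that $\mu(x)\in\Gamma$. Our purpose is to give a short proof
of the main theorem of \cite{Sz}.

\begin{thm}[Sz\'ekelyhidi]\label{thm:main}
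Assume that \eqref{eq:eqn} has a $\mathcal{C}$-subsolution $\ub$, and let
$0<\beta<1$. Then a solution $u$ with $\sup_M u=0$ satisfies
$\Vert u\Vert_{C^{2,\beta}}\leq C$, where $C$ is determined by $\beta,M,f$ and
the data $\alpha,\chi,h,\ub$.
\end{thm}

We prove this in the uniform form that one needs along a continuity path. Once
$M$ and $f$ are fixed, the data enter the constant only through
\begin{itemize}
\item a bound for the $C^2$-norms of $\alpha,\alpha^{-1},\chi,h,\ub$ in a fixed
  finite atlas,
\item an interval $[\sigma_0,\sigma_1]\subset(\sup_{\d\Gamma}f,\sup_\Gamma f)$
  containing the values of $h$,
\item the numbers $\delta,R$ of Lemma~\ref{lem:margin}, which measure the
  subsolution condition.
\end{itemize}
Constants depending only on these quantities will be called uniform. All
constants denoted by $C$, or implicit in $O(\cdot)$, are uniform.

The proof in \cite{Sz} begins with a $C^0$-estimate by the method of
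B\l{}ocki~\cite{Bl}. Its two long steps are the inequality
\begin{equation}\label{eq:HMW}
  |\d\db u|\leq C\big(1+\sup_M|\d u|^2\big),
\end{equation}
found by Hou-Ma-Wu~\cite{HMW} for the complex Hessian equation following ideas of
Chou-Wang~\cite{CW}, and a Liouville theorem for viscosity solutions on
$\mathbf{C}^n$, extending that of Dinew-Ko\l{}odziej~\cite{DK}. The latter is
proved by induction on the dimension, as are the more general Liouville theorems
of Fang-Ma-Wu~\cite{FMW}, and it yields the gradient bound by a blowup argument.

Several recent papers avoid the Liouville theorem for subclasses of these
equations. The closest to Theorem~\ref{thm:main} is Guo-Song~\cite{GS1}, where
$\mu(x)\in\Gamma$ is assumed and $\alpha,\chi$ are fixed. Following
Cheng-Xu~\cite{CX}, they prove a stability estimate, for which they solve an
auxiliary Monge-Amp\`ere equation. This makes the set of solutions precompact in
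$C^0$, and a maximum principle argument involving a nearby solution then bounds
the gradient. For second derivatives they quote \eqref{eq:HMW} from \cite{Sz}. In
\cite{GS2} they treat homogeneous operators satisfying a determinant condition,
using heat regularization. For the complex Hessian equation,
Chu-Liu~\cite{CL} combine \eqref{eq:HMW} with a modulus of continuity, and
Huang-Zhang-Zhang~\cite{HZZ} use compactness in $C^0$ and a refined concavity
inequality to make \eqref{eq:HMW} linear in the gradient; see also
Jin-Liu-Zhang~\cite{JLZ}. Some of these works obtain explicit constants, or need
less regularity of $h$. We obtain neither improvement.

We keep the order of the estimates in \cite{Sz}, and replace the proofs of its
two long steps. For \eqref{eq:HMW} we use a test function of Hou-Ma-Wu type, in
coordinates where the derivative of $\alpha$ along the top eigenvector of $A$
vanishes. Then there is no need to perturb eigenvalues or to commute covariant
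derivatives, and torsion plays no role. The third order terms combine into one
sum, with weights that can be estimated in the same way for all $\lambda$. This
removes the case distinctions of \cite{HMW,Sz}.

For the gradient bound we rescale as in \cite{DK}, and apply the maximum
principle to a Gaussian average
\[ x\mapsto\int e^{v(x+z)-v(x)}\,d\gamma(z) \]
of the smooth rescaled solution $v$. The idea of gaining positivity by averaging
a convex function of the solution is taken from \cite{DK}, where averages of
$v^2$ are used. With the average above, no viscosity theory, induction or
stability estimate is needed.

No result of \cite{Sz} is assumed. We rely on Schur's theorem on the diagonal of
a Hermitian matrix, the formulas for the derivatives of $F$, interior estimates
for linear equations, and the Evans-Krylov theorem, all of which are also used in
\cite{Sz}.

Section~\ref{sec:subsol} turns the hypotheses into a few linear inequalities.
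The $C^0$-estimate in Section~\ref{sec:C0} is not new, and is included for
completeness. We prove \eqref{eq:HMW} in Section~\ref{sec:C2}, and the gradient
estimate and Theorem~\ref{thm:main} in Section~\ref{sec:blowup}.

\section{Subsolutions}\label{sec:subsol}
Write $\Gamma^\sigma=\{\nu\in\Gamma: f(\nu)>\sigma\}$, $\mathbf{1}=(1,\ldots,1)$
and $\mathbf{e}_1=(1,0,\ldots,0)$. The sets $\Gamma$ and $\Gamma^\sigma$ are
stable under adding vectors with non-negative entries. Since \eqref{eq:eqn} has a
solution and $f$ has no maximum, we have $h<\sup_\Gamma f$.

\begin{lem}\label{lem:margin}
If $\ub$ is a $\mathcal{C}$-subsolution, then there are $\delta\in(0,1]$ and
$R>0$ such that
\begin{equation}\label{eq:margin}
  \mu(x)-\delta\mathbf{1}+R\mathbf{e}_1\in\Gamma^{h(x)}
  \quad\text{for all }x\in M.
\end{equation}
\end{lem}
\begin{proof}
Fix $x$ and put $\sigma=h(x)$. For large $T$ the convex set
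$U=\{\nu\in\mu+\Gamma_n:\nu_1>T\}$ misses the level set $\{f=\sigma\}$, which by
(ii) contains the boundary of $\Gamma^\sigma$ in $\mathbf{R}^n$. By (iii), the
point $t\mathbf{1}$ lies in $U\cap\Gamma^\sigma$ for large $t$. Hence
$U\subset\Gamma^\sigma$. Taking closures, $\mu+t\mathbf{e}_1$ lies in
$\Gamma^\sigma\cup\{f=\sigma\}$ for large $t$, and so
$\mu+(t+1)\mathbf{e}_1\in\Gamma^\sigma$. As $\Gamma^\sigma$ is open,
\eqref{eq:margin} holds at $x$ for some $\delta,R$. The condition is open in $x$,
and persists when $\delta$ decreases or $R$ increases, so we conclude by
compactness.
\end{proof}

\begin{remark}
In \cite{Sz} a subsolution is measured by numbers $\delta',R'$ such that
$(\mu-2\delta'\mathbf{1}+\Gamma_n)\cap\{f=h\}$ lies in the ball of radius $R'$.
The argument above, applied to $\mu-2\delta'\mathbf{1}$ with $T=R'$, controls
$\delta,R$ in terms of $\delta',R'$ and $\sup|\mu|$.
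\end{remark}

At a given point of $M$, set $\mathcal{F}=\sum_i f_i(\lambda)$ and
$a_i=f_i(\lambda)/\mathcal{F}$. Because $f$ is symmetric and concave,
$\lambda_i\geq\lambda_j$ implies $f_i\leq f_j$. Thus
\[ 0<a_1\leq\ldots\leq a_n,\qquad \sum_i a_i=1. \]
In coordinates for which $\alpha=I$ and $g=\mathrm{diag}(\lambda)$ at this point,
the linearized operator divided by $\mathcal{F}$ is
\[ L\varphi=\sum_i a_i\varphi_{i\bar i}. \]
From now on $w=u-\ub$, up to an additive constant.

\begin{prop}\label{prop:linear}
There are uniform $N,\tau>0$ such that at every point:
\begin{enumerate}
\item[(a)] if $H$ is any Hermitian matrix with eigenvalues in $\Gamma$, then
  $\tr H>0$, and $\sum_i a_{\pi(i)}H_{ii}\geq0$ for every permutation $\pi$,
\item[(b)] $\sum_i a_i\lambda_i\leq N$ and $\mathcal{F}\geq\tau$,
\item[(c)] $Lw\leq Ra_1-\delta$.
\end{enumerate}
\end{prop}
\begin{proof}
We use Schur's theorem, that the diagonal of a Hermitian matrix is a convex
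combination of the permutations of its vector of eigenvalues, and the concavity
inequality
\begin{equation}\label{eq:tangent}
  f(\nu)-h\leq\mathcal{F}\sum_i a_i(\nu_i-\lambda_i),\qquad\nu\in\Gamma.
\end{equation}

Replace $\nu$ by $t\nu$ and let $t\to\infty$. By (iii) the left side becomes
positive, so $\sum a_i\nu_i\geq0$ for all $\nu\in\Gamma$. The diagonal of $H$ and
its permutations lie in $\Gamma$, which gives the second claim in (a). Averaging
over $\pi$ gives $\tr H\geq0$, and this is strict since $\Gamma$ is open.

For (b), fix $N$ with $f(N\mathbf{1})>\sigma_1$. Then
\[ 0<f(N\mathbf{1})-\sigma_1\leq\mathcal{F}\Big(N-\sum_i a_i\lambda_i\Big)
   \leq N\mathcal{F}. \]

For (c), take $\nu=\mu-\delta\mathbf{1}+R\mathbf{e}_1$ in \eqref{eq:tangent} to
get $\sum a_i(\lambda_i-\mu_i)\leq Ra_1-\delta$. The $a_i$ increase and the
$\mu_i$ decrease, so Schur's theorem gives $\sum a_i\mu_i\leq\sum a_iB_{ii}$.
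Finally $Lw=\sum a_i(\lambda_i-B_{ii})$.
\end{proof}

Part (c) is the only way in which the subsolution is used. It is a form of the
alternative of Guan~\cite{Guan} and Sz\'ekelyhidi~\cite{Sz}, written as one
inequality; compare also Yuan~\cite[Lemma 3.1]{Yuan}.

\section{$C^0$-estimates}\label{sec:C0}
Every point of $M$ is the center of a holomorphic coordinate ball
$\{|z|\leq\rho\}$, of uniform radius $\rho\leq1$, on which $\alpha(0)=I$,
$\frac12I\leq\alpha\leq2I$, and the data are uniformly bounded in $C^2$. We call
these balls charts. The following argument is that of B\l{}ocki~\cite{Bl}, as
adapted in \cite{Sz}.

\begin{prop}\label{prop:C0}
The oscillations of $w$ and $u$ are uniformly bounded.
\end{prop}
\begin{proof}
Normalize $\sup w=0$. Since $\tr A>0$, the complex Laplacian of $w$ satisfies
$\Delta_\alpha w\geq-C$. Cover $M$ by finitely many balls $V$ whose doubles lie
in coordinate patches. The weak Harnack inequality \cite[Theorem 9.22]{GT} gives
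\[ \Big(\int_V|w|^q\Big)^{1/q}\leq C\big(\inf_V|w|+1\big) \]
for a uniform $q>0$. Starting from a ball in which $w$ has a zero, and passing
successively to overlapping balls, we obtain $\int_M|w|^q\leq C$.

Take a chart centered at a minimum point of $w$, and put
$\varphi=w+\frac\delta2|z|^2$. Let $Z$ be the set of points in the chart where
the real Hessian $D^2\varphi$ is non-negative and $w\leq w(0)+1$. If
$\xi\in\mathbf{R}^{2n}$ and $|\xi|<\delta\rho/2$, then $\varphi-\xi\cdot z$ is
larger on the boundary than at the origin. It therefore has an interior minimum,
and the minimum point lies in $Z$. So $D\varphi(Z)$ contains a ball of radius
$\delta\rho/2$, and the area formula gives
\[ \int_Z\det D^2\varphi\geq C^{-1}. \]

On $Z$ we have $\ddbar w\geq-\delta\alpha$. In the coordinates used to define
$L$, Proposition~\ref{prop:linear}(c) then shows that
\[ a_1\sum_i(w_{i\bar i}+\delta)\leq\sum_i a_i(w_{i\bar i}+\delta)\leq Ra_1, \]
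so that $\Delta_\alpha w\leq R$. Thus on $Z$ the non-negative matrix $D^2\varphi$
has bounded trace, and hence bounded determinant. It follows that
$\mathrm{vol}(Z)\geq C^{-1}$. Since $|w|\geq|w(0)|-1$ on $Z$, the bound for
$\int|w|^q$ now bounds $|w(0)|$.
\end{proof}

\section{$C^2$-estimates}\label{sec:C2}
We first recall the standard formulas for differentiating $F$ (see
Gerhardt~\cite{Ge}, Spruck~\cite{Sp}). Let $A(z)$ be a smooth family of Hermitian
matrices with $A(0)=\mathrm{diag}(\lambda)$, and let $Y=\d_1A(0)$. At the origin
we have $\d_kF(A)=\sum_i f_i\,\d_kA_{ii}$, and
\begin{equation}\label{eq:F2}
  \d_1\d_{\bar1}F(A)=\sum_i f_i\,\d_1\d_{\bar1}A_{ii}
  +\sum_{i,j}f_{ij}Y_{ii}\overline{Y_{jj}}
  +\sum_{i\neq j}\frac{f_i-f_j}{\lambda_i-\lambda_j}|Y_{ij}|^2,
\end{equation}
where a quotient is read as a limit if $\lambda_i=\lambda_j$. By concavity the
second sum is non-positive, and so is each term of the third.

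In local coordinates we regard $\alpha=(\alpha_{i\bar j})$ and $g=(g_{i\bar j})$
as matrices, and we represent $A$ by the Hermitian matrix
\[ A=EgE,\qquad E=\alpha^{-1/2}, \]
which has the same eigenvalues. All derivatives are ordinary partial derivatives.

\begin{prop}\label{prop:C2}
Let $K=1+\sup_M|\d u|^2$, where $|\d u|^2=\alpha^{k\bar l}u_ku_{\bar l}$. Then
$|\d\db u|\leq CK$.
\end{prop}
\begin{proof}
From $\tr A>0$ we get $\lambda_1>0$ and $|\lambda_i|\leq n\lambda_1$, so it is
enough to bound $\lambda_1$. By Proposition~\ref{prop:C0} we can arrange that
$0\leq w\leq S$ for a uniform $S>0$. Consider
\[ G=\log\lambda_1+\frac{\epsilon}{K}|\d u|^2+\psi(w),\qquad
   \psi(t)=\frac{\Lambda}{2S}(2S-t)^2, \]
where $\epsilon\in(0,1]$ and $\Lambda>0$ are uniform constants to be chosen at
the end. Until then, $C$ does not depend on them. On $[0,S]$ we have
$\Lambda\leq-\psi'\leq2\Lambda$ and $\psi''=\Lambda/S$. Since $G-\log\lambda_1$
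is bounded in terms of $\Lambda$ and $S$, we only have to bound $\lambda_1/K$ at
a maximum point $p$ of $G$. We may assume that $\lambda_1(p)\geq1$.

\medskip\noindent{\bf Coordinates.}
Take a chart centered at $p$, rotated so that $g(p)=\mathrm{diag}(\lambda)$.
Substituting $z_l+\frac12\sum_{j,k}c^l_{jk}z_jz_k$ for $z_l$, where
$c^l_{jk}=c^l_{kj}$, leaves $\alpha(p)$ and $g(p)$ unchanged, and adds $c^l_{jk}$
to $\d_j\alpha_{k\bar l}(p)$. We are free to prescribe $c^l_{1k}$ for all $k,l$.
So with bounded coefficients we can arrange that
\begin{equation}\label{eq:coords}
  \d_1\alpha=\d_{\bar1}\alpha=0,\quad\text{and hence}\quad
  \d_1E=\d_{\bar1}E=0,\quad\text{at }p.
\end{equation}
(Other partial normalizations of a Hermitian metric are used in
Guan-Li~\cite{GL}.) Near $p$ we have $g_{1\bar1}/\alpha_{1\bar1}\leq\lambda_1$,
with equality at $p$. Therefore the smooth function
\[ \widetilde G=\log g_{1\bar1}-\log\alpha_{1\bar1}
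   +\frac{\epsilon}{K}|\d u|^2+\psi(w) \]
has a local maximum at $p$. All calculations below take place at $p$. Put
\[ P_i=\sum_k\big(|u_{ik}|^2+|u_{i\bar k}|^2\big),\qquad
   P=1+\sum_i a_iP_i,\qquad Q=\sum_i a_i|w_i|^2. \]
Since $\lambda_i=u_{i\bar i}+O(1)$, we have
\begin{equation}\label{eq:P}
  \sum_i a_i(1+|\lambda_i|)^2\leq CP.
\end{equation}

\medskip\noindent{\bf The gradient term.}
We have $\d_kA_{ii}=u_{ki\bar i}+O(1+|\lambda_i|)$. Differentiating
\eqref{eq:eqn} once, and using $\mathcal{F}\geq\tau$ and \eqref{eq:P}, gives
$Lu_k=O(\sqrt P)$. The product rule gives
\begin{align}
  \d_i|\d u|^2&=O\big(\sqrt{KP_i}+K\big),\label{eq:grad1}\\
  \d_i\d_{\bar i}|\d u|^2&=P_i+2\,\mathrm{Re}\sum_k u_{ki\bar i}u_{\bar k}
     +O\big(\sqrt{KP_i}+K\big),\notag
\end{align}
and therefore
\begin{equation}\label{eq:grad2}
  L|\d u|^2\geq P-C\sqrt{KP}-CK\geq\frac{P}{2}-CK.
\end{equation}

\medskip\noindent{\bf The eigenvalue term.}
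Apply $\d_1\d_{\bar1}$ to \eqref{eq:eqn}, and of the last two sums in
\eqref{eq:F2} keep only the terms of the third with $j=1$. Since
$\lambda_1-\lambda_i\leq\lambda_1+|\lambda_i|$, and $a_i=a_1$ whenever
$\lambda_i=\lambda_1$, we get
\[ \sum_i a_i\,\d_1\d_{\bar1}A_{ii}\geq
   \sum_i\frac{(a_i-a_1)|Y_{i1}|^2}{\lambda_1+|\lambda_i|}-C. \]
Write $X_i=\d_i\log g_{1\bar1}$. By \eqref{eq:coords}, and because partial
derivatives of $u$ commute,
\begin{align*}
  \d_1\d_{\bar1}A_{ii}&=\d_1\d_{\bar1}g_{i\bar i}+O(\lambda_1)
     =\d_i\d_{\bar i}g_{1\bar1}+O(\lambda_1),\\
  Y_{i1}&=\d_1g_{i\bar1}=\lambda_1X_i+O(1).
\end{align*}
The second line and the inequality $|x+y|^2/(s+1)\leq|x|^2/s+|y|^2$, valid for
$s>0$, give
\[ \frac{|Y_{i1}|^2}{\lambda_1+|\lambda_i|}\geq
   \frac{\lambda_1^2|X_i|^2}{\lambda_1+|\lambda_i|+1}-C. \]
As $L\log g_{1\bar1}=\lambda_1^{-1}Lg_{1\bar1}-\sum a_i|X_i|^2$, we arrive at
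\begin{equation}\label{eq:log}
  L\log g_{1\bar1}\geq-\sum_i\theta_i|X_i|^2-C,\qquad
  \theta_i=\frac{a_1\lambda_1+a_i(1+|\lambda_i|)}{\lambda_1+1+|\lambda_i|}.
\end{equation}
From $a_1\leq a_i$ and \eqref{eq:P} we see that the weights satisfy both
\begin{equation}\label{eq:theta}
  \theta_i\leq a_i\qquad\text{and}\qquad
  \theta_i\leq\frac{C\sqrt{a_iP}}{\lambda_1}.
\end{equation}

\medskip\noindent{\bf The maximum principle.}
The equation $\d_i\widetilde G=0$ and \eqref{eq:grad1} imply
\[ |X_i|^2\leq C\Big(1+\epsilon^2\frac{P_i}{K}+\Lambda^2|w_i|^2\Big). \]
Use the first bound in \eqref{eq:theta} on the first two terms, and the second
bound on the last. Since $\sum\sqrt{a_i}\,|w_i|^2\leq\sqrt Q\,|\d w|\leq
C\sqrt{KQ}$, this gives
\begin{equation}\label{eq:bad}
  \sum_i\theta_i|X_i|^2\leq C+C\epsilon^2\frac PK
  +C\Lambda^2\frac{\sqrt{KPQ}}{\lambda_1}.
\end{equation}
By \eqref{eq:P} we also have $a_1\leq CP/\lambda_1^2\leq CP/\lambda_1$, so
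Proposition~\ref{prop:linear}(c) yields
\begin{equation}\label{eq:psi}
  L\psi(w)=\psi'Lw+\psi''Q\geq\Lambda\delta-C\Lambda\frac{P}{\lambda_1}
  +\frac{\Lambda}{S}Q.
\end{equation}
Combining \eqref{eq:grad2}, \eqref{eq:log}, \eqref{eq:bad} and \eqref{eq:psi}
with $L\log\alpha_{1\bar1}=O(1)$, we find
\[ 0\geq L\widetilde G\geq(\Lambda\delta-C)
   +\Big(\frac\epsilon2-C\epsilon^2\Big)\frac PK+\frac\Lambda SQ
   -\frac{C}{\lambda_1}\Big(\Lambda^2\sqrt{KPQ}+\Lambda P\Big), \]
where we may take $C\geq1$. Now choose $\epsilon=1/(4C)$ and $\Lambda=C/\delta$.
With a new uniform constant $C'$,
\[ \frac PK+Q\leq\frac{C'}{\lambda_1}\Big(\sqrt{KPQ}+P\Big)
   \leq\frac{2C'K}{\lambda_1}\Big(\frac PK+Q\Big). \]
Since $P>0$, we conclude that $\lambda_1\leq2C'K$.
\end{proof}

\section{Blowup argument}\label{sec:blowup}
The only Liouville property that we need is the classical one, that a bounded
subharmonic function on $\mathbf{C}$ is constant.

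\begin{prop}\label{prop:C1}
The quantity $K=1+\sup_M|\d u|^2$ is uniformly bounded.
\end{prop}
\begin{proof}
If not, there is a sequence of data obeying the same uniform bounds, and of
solutions with $\sup u=0$, along which $r=K^{-1/2}\to0$. We suppress the index of
the sequence, and $o(1)$ denotes a quantity tending to zero along it.

Take a chart centered at a maximum point of $|\d u|$, and put
\[ v(z)=u(rz),\qquad \ell=r^{-2/3}. \]
For small $r$ the function $v$ is defined on $\{|z|\leq2\ell\}$. By
Propositions~\ref{prop:C0} and~\ref{prop:C2}, on this ball
\begin{equation}\label{eq:scaled}
  |v|+|\d\db v|\leq C,\qquad
  r^2A(rz)=\big(v_{i\bar j}(z)\big)+O(r^{1/3}).
\end{equation}
For the second statement we used that $E(rz)=I+O(r\ell)$ and
$r^2g(rz)=(v_{i\bar j}(z))+O(r^2)$. In addition $|\d v(0)|\to1$.

Let $d\gamma=\pi^{-n}e^{-|z|^2}dz$ be the Gaussian probability measure on
$\mathbf{C}^n$, and define
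\[ W(x)=\int_{|z|<\ell}e^{v(x+z)-v(x)}\,d\gamma(z),\qquad|x|\leq\ell. \]
Let $x_*$ be a maximum point of $W(x)-r|x|^2$. Since $0<W\leq C$, we have
$|x_*|\leq Cr^{-1/2}$, so $x_*$ is an interior point for small $r$. Note also
that
\begin{equation}\label{eq:Wcomp}
  W(0)\leq W(x_*).
\end{equation}

After a unitary change of coordinates, which preserves all of the above, the
matrix $A(rx_*)$ is diagonal with decreasing entries. Let $a_1,\ldots,a_n$ be the
numbers of Section~\ref{sec:subsol} at the point $rx_*$, and set
$\widetilde v(z)=v(x_*+z)-v(x_*)$. Apply Proposition~\ref{prop:linear}(b) at
$rx_*$, and part (a) to $H=A(rx_*+rz)$. By \eqref{eq:scaled} we get
\begin{equation}\label{eq:signs}
  \sum_i a_i\widetilde v_{i\bar i}(0)\leq o(1),\qquad
  \sum_i a_{\pi(i)}\widetilde v_{i\bar i}(z)\geq-o(1),
\end{equation}
for every permutation $\pi$, uniformly in $|z|\leq\ell$. The second derivative
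test at $x_*$ reads
\begin{align*}
  r&\geq\sum_i a_iW_{i\bar i}(x_*)\\
   &=\int_{|z|<\ell}e^{\widetilde v(z)}\sum_i a_i
     \Big(\widetilde v_{i\bar i}(z)-\widetilde v_{i\bar i}(0)
     +|\widetilde v_i(z)-\widetilde v_i(0)|^2\Big)\,d\gamma(z).
\end{align*}
As $\widetilde v$ is bounded, this and \eqref{eq:signs} imply
\begin{equation}\label{eq:variance}
  \int_{|z|<\ell}\sum_i a_i|\widetilde v_i(z)-\widetilde v_i(0)|^2\,d\gamma(z)
  \to0.
\end{equation}

The functions $v$ and $\widetilde v$ are bounded and have bounded Laplacians, so
they are bounded in $C^{1,1/2}$ on compact sets. Along a subsequence they
converge in $C^1_{loc}$ to bounded functions $V$ and $\widetilde V$ on
$\mathbf{C}^n$, and $a_i\to b_i\geq0$, with $b_n\geq1/n$.

We claim that $\widetilde V=0$. If $b_i>0$, then $\widetilde V_i$ is constant by
\eqref{eq:variance}. So $\widetilde V$ is affine in $z_i$, and being bounded, it
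is independent of $z_i$. If $b_k=0$, let $\pi$ in \eqref{eq:signs} be the
transposition of $k$ and $n$. In the sense of distributions,
\[ 0\leq\sum_i b_{\pi(i)}\widetilde V_{i\bar i}=b_n\widetilde V_{k\bar k}, \]
because each of the other terms has $b_{\pi(i)}=0$ or $\widetilde V_{i\bar i}=0$.
Any mollification of $\widetilde V$ is then bounded and subharmonic on each line
in the $z_k$-direction, and hence constant on it. So $\widetilde V$ is
independent of $z_k$ as well. Since $\widetilde V(0)=0$, the claim follows.

By dominated convergence $W(x_*)\to1$, and \eqref{eq:Wcomp} gives
\[ \int e^{V-V(0)}\,d\gamma\leq1. \]
On the other hand, $V$ is subharmonic by \eqref{eq:scaled} and $\tr A>0$, so that
$\int(V-V(0))\,d\gamma\geq0$. Since $e^t>1+t$ for $t\neq0$, these two
inequalities force $V$ to be constant. This contradicts $|\d V(0)|=1$.
\end{proof}

It remains to apply the Evans-Krylov theorem, in the following form due to
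Caffarelli (see \cite[Theorems 6.6 and 8.1]{CC}). Suppose that $\Phi(X,x)$ is
concave and uniformly elliptic in the real symmetric matrix $X$, and that
\[ |\Phi(0,x)|\leq C_0,\qquad|\Phi(X,x)-\Phi(X,y)|\leq C_0(1+|X|)|x-y|. \]
Then a $C^2$ solution of $\Phi(D^2u,x)=0$ on a ball is bounded in $C^{2,\beta_0}$
on the ball of half the radius. The exponent $\beta_0\in(0,1)$ and the bound
depend only on the dimension, the radius, the ellipticity constants, $C_0$ and
$\sup|u|$. The reduction to this statement is as in Wang~\cite{Wang} and
Tosatti-Wang-Weinkove-Yang~\cite{TWWY}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:C0}, \ref{prop:C2} and~\ref{prop:C1} give
$|u|+|\d u|+|\d\db u|\leq C$. In a chart, $A$ therefore takes values in a set
\[ \mathcal{E}=\{H:|H|\leq C,\ \lambda(H)\in\Gamma,\ F(H)\geq\sigma_0\} \]
of Hermitian matrices, which is compact because $\sigma_0>\sup_{\d\Gamma}f$. For
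an arbitrary Hermitian matrix $H'$ define
\[ \widehat F(H')=\min_{H\in\mathcal{E}}\big[F(H)+DF(H)(H'-H)\big]. \]
This function is concave and uniformly elliptic, and it agrees with $F$ on
$\mathcal{E}$ by the concavity of $F$. Hence $u$ solves
\[ \widehat F\big(E(\chi_{i\bar j}+u_{i\bar j})E\big)-h=0. \]
The left side has the form $\Phi(D^2u,x)$ above, with uniform constants. For the
ellipticity, note that if a real Hessian is non-negative, then so is the complex
Hessian, and its trace is a quarter of the real one. We obtain a uniform bound
for $u$ in $C^{2,\beta_0}$.

Differentiating \eqref{eq:eqn} once, each first derivative of $u$ now satisfies a
uniformly elliptic linear equation, whose coefficients and right hand side are
bounded in $C^{\beta_0}$. The Schauder estimates bound $u$ in $C^{3,\beta_0}$,
and in particular in $C^{2,\beta}$ for every $\beta<1$.
\end{proof}

\begin{thebibliography}{99}

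\bibitem{Bl}
{\sc Z.~B\l{}ocki}, {\em On uniform estimate in Calabi-Yau theorem},
Sci. China Ser. A, 48 (2005), pp.~244--247.

\bibitem{CC}
{\sc L.~Caffarelli and X.~Cabr\'e}, {\em Fully nonlinear elliptic equations},
Amer. Math. Soc. Colloq. Publ., vol.~43, 1995.

\bibitem{CNS}
{\sc L.~Caffarelli, L.~Nirenberg, and J.~Spruck}, {\em The Dirichlet problem for
nonlinear second-order elliptic equations III: Functions of the eigenvalues of
the Hessian}, Acta Math., 155 (1985), pp.~261--301.

\bibitem{CX}
{\sc J.~Cheng and Y.~Xu}, {\em Viscosity solution to complex Hessian equations on
compact Hermitian manifolds}, arXiv:2406.00953.

\bibitem{CW}
{\sc K.-S.~Chou and X.-J.~Wang}, {\em A variational theory of the Hessian
equation}, Comm. Pure Appl. Math., 54 (2001), pp.~1029--1064.

\bibitem{CL}
{\sc J.~Chu and Y.~Liu}, {\em Alternative proof of the gradient estimate for
complex Hessian equations}, arXiv:2609.33091.

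\bibitem{DK}
{\sc S.~Dinew and S.~Ko\l{}odziej}, {\em Liouville and Calabi-Yau type theorems
for complex Hessian equations}, Amer. J. Math., 139 (2017), pp.~403--415.

\bibitem{FMW}
{\sc H.~Fang, B.~Ma, and J.~Wu}, {\em Liouville rigidity for real and complex
degenerate Hessian equations}, arXiv:2607.21024.

\bibitem{Ge}
{\sc C.~Gerhardt}, {\em Closed Weingarten hypersurfaces in Riemannian manifolds},
J. Differential Geom., 43 (1996), pp.~612--641.

\bibitem{GT}
{\sc D.~Gilbarg and N.~S.~Trudinger}, {\em Elliptic partial differential
equations of second order}, Classics in Mathematics, Springer, 2001.

\bibitem{Guan}
{\sc B.~Guan}, {\em Second-order estimates and regularity for fully nonlinear
elliptic equations on Riemannian manifolds}, Duke Math. J., 163 (2014),
pp.~1491--1524.

\bibitem{GL}
{\sc B.~Guan and Q.~Li}, {\em Complex Monge-Amp\`ere equations and totally real
submanifolds}, Adv. Math., 225 (2010), pp.~1185--1223.

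\bibitem{GS1}
{\sc B.~Guo and J.~Song}, {\em Stability and gradient estimates for fully
nonlinear elliptic equations on Hermitian manifolds}, arXiv:2609.39726.

\bibitem{GS2}
{\sc B.~Guo and J.~Song}, {\em Gradient estimates for fully nonlinear equations
on K\"ahler manifolds}, arXiv:2612.33676.

\bibitem{HMW}
{\sc Z.~Hou, X.-N.~Ma, and D.~Wu}, {\em A second order estimate for complex
Hessian equations on a compact K\"ahler manifold}, Math. Res. Lett., 17 (2010),
pp.~547--561.

\bibitem{HZZ}
{\sc L.~Huang, J.~Zhang, and X.~Zhang}, {\em A second-order estimate linear in
the gradient for complex Hessian equations}, arXiv:2611.11176.

\bibitem{JLZ}
{\sc Jin, Liu, and Zhang}, {\em Global $C^{2,\alpha}$ estimates for complex
$k$-Hessian equations on compact Hermitian manifolds}, arXiv:2612.15060.

\bibitem{Sp}
{\sc J.~Spruck}, {\em Geometric aspects of the theory of fully nonlinear elliptic
equations}, in Global theory of minimal surfaces, Amer. Math. Soc., 2005,
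pp.~283--309.

\bibitem{Sz}
{\sc G.~Sz\'ekelyhidi}, {\em Fully non-linear elliptic equations on compact
Hermitian manifolds}, J. Differential Geom., 109 (2018), pp.~337--378;
arXiv:1501.02762.

\bibitem{TWWY}
{\sc V.~Tosatti, Y.~Wang, B.~Weinkove, and X.~Yang}, {\em $C^{2,\alpha}$
estimates for nonlinear elliptic equations in complex and almost complex
geometry}, Calc. Var. Partial Differential Equations, 54 (2015), pp.~431--453.

\bibitem{Wang}
{\sc Y.~Wang}, {\em On the $C^{2,\alpha}$ regularity of the complex
Monge-Amp\`ere equations}, Math. Res. Lett., 19 (2012), pp.~939--946.

\bibitem{Yuan}
{\sc R.~Yuan}, {\em Fully non-linear elliptic equations on complex manifolds},
arXiv:2404.12350.

\end{thebibliography}

\end{document}
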